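\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\TG}{\widetilde G}
\newcommand{\TO}{\widetilde\Omega}
\newcommand{\Tl}{\widetilde\lambda}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\defn}[1]{\textbf{#1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
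\numberwithin{equation}{section}

\title{Wronskians, finite group actions,\\ and Schubert intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite subgroup $G\subset\PGL_2(\CC)$ acts on each invariant fibre of the
Wronski map, and on each invariant intersection of osculating Schubert
varieties. For cyclic $G$, Purbhoo showed that the fixed points of a generic
invariant fibre in a Richardson variety are reduced and are counted by ribbon
tableaux. He asked for a corresponding count for Schubert intersections.

We count the fixed points, with multiplicity, for every finite group $G$, every
invariant fibre and every invariant Schubert intersection. In particular we
treat the tetrahedral, octahedral and icosahedral groups. The answer for fibres
is given by a hook-length formula, and for Schubert intersections by a positive
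rule in terms of Schur polynomials.

For every $G$, the fixed points in a generic invariant fibre are reduced. We
also determine the groups for which generic reducedness survives when Schubert
conditions are imposed. It holds for arbitrary conditions at the points with
non-trivial stabilizer if and only if $G$ is cyclic, and for arbitrary
conditions at all points if and only if $|G|\leq 2$.
\end{abstract}


\section{Introduction}

\subsection{Wronskians and Schubert problems}

The Wronski map assigns to a space of polynomials its ramification divisor.
When this divisor has a finite group of symmetries, some of the spaces lying
over it share those symmetries. Our aim is to count them. We first fix notation
and collect the standard facts that we need.

Let $0<d<n$, and let $V$ be the space of complex binary forms of degree $n-1$.
We often write these as polynomials in $z$. Put $X:=\Gr(d,V)$ and
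$N:=\dim X=d(n-d)$. The Wronskian of a basis of $x\in X$ is a non-zero binary
form of degree $N$, determined by $x$ up to a scalar. This defines the
\defn{Wronski map} $\Wr:X\to\PP^N$. It is a base-point-free linear projection of
the Pl\"ucker embedding, so it is finite, and it is $\PGL_2(\CC)$-equivariant.
We write $X(h)$ for its scheme-theoretic fibre over $h$.

Let $\Lambda$ be the set of partitions
$n-d\geq\lambda^1\geq\dots\geq\lambda^d\geq0$. Set
\[
  J(\lambda):=\{\lambda^{d+1-i}+i-1\mid 1\leq i\leq d\},
\]
and define $\lambda^\vee$ by $J(\lambda^\vee)=n-1-J(\lambda)$. For $x\in X$ and
$a\in\CP^1$, the orders of vanishing at $a$ of the non-zero elements of $x$ form
the set $J(\lambda)$ for a unique partition $\lambda=\lambda(x,a)$. The
condition $\lambda(x,a)=\lambda$ defines a Schubert cell
$\Omega_\circ^\lambda(a)$, and the condition $\lambda(x,a)\supseteq\lambda$
defines its closure, the Schubert variety $\Omega^\lambda(a)$. We have
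(see~\cite{EH})
\begin{equation}\label{eqn:divisor}
  \operatorname{div}\Wr(x)=\sum_{a\in\CP^1}|\lambda(x,a)|\cdot a\,.
\end{equation}

A \defn{Schubert problem} is a family $\bl=(\lambda_a)_{a\in\CP^1}$ of elements
of $\Lambda$ with $\sum_a|\lambda_a|=N$. Its \defn{support} is the finite set of
points with $\lambda_a\neq\varnothing$, and its scheme of solutions is
\[
  \Omega(\bl):=\bigcap_a\Omega^{\lambda_a}(a)\,.
\]
By~\eqref{eqn:divisor}, each $x\in\Omega(\bl)$ has $\lambda(x,a)=\lambda_a$ for
all $a$. All solutions therefore have the same Wronskian, and $\Omega(\bl)$ is
finite.

\begin{theorem}[Mukhin--Tarasov--Varchenko \cite{MTV}]\label{thm:MTV}
If the support of $\bl$ lies on a circle in $\CP^1$, then $\Omega(\bl)$ is
reduced.
\end{theorem}

\subsection{Finite group actions}

Let $G\subset\PGL_2(\CC)$ be a finite subgroup. Up to conjugacy, $G$ is the
cyclic group $C_r$ generated by $z\mapsto e^{2\pi i/r}z$, the dihedral group
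$D_r$ generated by $C_r$ and $z\mapsto1/z$, or one of the three
\defn{polyhedral} groups, of orders $12$, $24$ and $60$. The stabilizer $G_a$ of
a point $a\in\CP^1$ is cyclic, and we denote its order by $e_a$. We call $a$
\defn{special} if $e_a>1$, and \defn{free} otherwise. A non-trivial cyclic group
has two special points. A non-cyclic group has three special orbits, and the
three corresponding numbers $1/e_a$ add up to $1+2/|G|$.

Let $X^G$ be the fixed subscheme of $X$. A Schubert problem is \defn{invariant}
if $\lambda_{ga}=\lambda_a$ for all $g\in G$. For a $G$-fixed point $h\in\PP^N$
and an invariant problem $\bl$, we study the finite schemes
\[
  X^G(h):=X^G\cap X(h)\qquad\text{and}\qquad
  \Omega^G(\bl):=X^G\cap\Omega(\bl)\,.
\]
In this language, the main theorem of~\cite{Pur} reads as follows.

\begin{theorem}[Purbhoo]\label{thm:purbhoo}
Let $G=C_r$, and let $\rho\supseteq\mu$ be in $\Lambda$, with
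$|\rho/\mu|=r\ell$. Suppose that $\lambda_0=\mu$, $\lambda_\infty=\rho^\vee$,
and that $\bl$ has a single box at each point of $\ell$ generic orbits. Then
$\Omega^G(\bl)$ is reduced, and it has as many points as there are standard
$r$-ribbon tableaux of shape $\rho/\mu$.
\end{theorem}

The same paper proves an analogue for dihedral groups, and treats real Schubert
problems with an involution by means of dual equivalence. It poses the problem
of extending Theorem~\ref{thm:purbhoo} to all $C_r$-invariant Schubert problems
\cite[Remark 1.12]{Pur}.

There has been related work in several directions. Speyer~\cite{Spe} gave a
combinatorial model for Schubert problems supported on a circle. Fontaine and
Kamnitzer~\cite{FK} and Rush~\cite{Rush} proved cyclic sieving theorems for
rotation and promotion on sets counted by Littlewood--Richardson numbers. For
$d=2$, our question is one about second order Fuchsian equations with at most
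three non-apparent singularities. Eremenko and Tarasov~\cite{ET} counted such
equations, and proved that they are distinct for generic exponents and
positions. For the stabilizers of points of $\Gr(2,4)$, see~\cite{Sun} and its
references. We know of no earlier count for the polyhedral groups on general
Grassmannians. The methods of~\cite{Pur} do not reach these groups, since they
depend on an invariant circle or an invariant pair of points in $\CP^1$.

\subsection{Cores, quotients and types}

Fix $e\geq1$ and $\lambda\in\Lambda$. For $0\leq k<e$, let $d_k$ be the number
of elements of $J(\lambda)$ that are congruent to $k$ modulo $e$. These elements
form the set $k+eJ(\Tl_k)$ for a unique partition $\Tl_k$ with $d_k$ parts, some
of which may be zero. The tuple $(\Tl_0,\dots,\Tl_{e-1})$ is the
\defn{$e$-quotient} of $\lambda$, and $\wt_e(\lambda):=\sum_k|\Tl_k|$ is the
\defn{$e$-weight}. The \defn{$e$-core} of $\lambda$ is the partition $\kappa$
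with the same numbers $d_k$ and with weight zero~\cite{JK}. Thus
\begin{equation}\label{eqn:weight}
  |\lambda|=|\kappa|+e\,\wt_e(\lambda)\,.
\end{equation}
For $e=1$ the core is empty and the quotient is $\lambda$ itself. If $\rho$ and
$\mu$ have the same core, then the standard (respectively, semistandard)
$e$-ribbon tableaux of shape $\rho/\mu$ are in content-preserving bijection with
the standard (respectively, semistandard) fillings of the disjoint union of the
shapes $\widetilde\rho_k/\widetilde\mu_k$ \cite{LLT,SW}. If the cores differ,
there are no such tableaux.

Let $\TG\subset\SL_2(\CC)$ be the preimage of $G$, and write
\[
  V=\bigoplus_\sigma\sigma\otimes M_\sigma\,,
\]
where $\sigma$ runs over the irreducible representations of $\TG$ that occur in
$V$. A \defn{type} is an integer vector $\bs=(s_\sigma)$ with
$0\leq s_\sigma\leq\dim M_\sigma$ and $\sum s_\sigma\dim\sigma=d$. Let
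$X^\bs\subset X^G$ consist of the subrepresentations isomorphic to
$\bigoplus\sigma^{\oplus s_\sigma}$, and put
\[
  t_\sigma:=\dim M_\sigma-s_\sigma\,,\qquad
  \ell(\bs):=\sum_\sigma s_\sigma t_\sigma\,.
\]

For $a\in\CP^1$, the preimage $\TG_a$ of $G_a$ acts on the linear form vanishing
at $a$ by a character $\omega_a$ of order $2e_a$. For $0\leq k<e_a$, let
$c^\sigma_{a,k}$ be the multiplicity of $\omega_a^{2k-n+1}$ in $\sigma$. Given a
type $\bs$, choose a list $Y_\sigma$ of $s_\sigma$ variables for each $\sigma$,
and define
\[
  Y_{a,k}:=\text{the list made of $c^\sigma_{a,k}$ copies of $Y_\sigma$,
  for every $\sigma$}.
\]
Let $\kappa_a=\kappa_a(\bs)$ be the $e_a$-core for which $d_k$ is the length of
$Y_{a,k}$. At a free point, $c^\sigma_{a,0}=\dim\sigma$ and
$\kappa_a=\varnothing$. We say that $\bs$ is \defn{compatible} with $\bl$ if
$\kappa_a$ is the $e_a$-core of $\lambda_a$ for every $a$.

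\subsection{Statements of results}

Let $\pi:\CP^1\to\CP^1/G\cong\CP^1$ be the quotient map. For a type $\bs$, let
$\PP^\bs\subset\PP^N$ be the set of forms whose divisor is
\[
  \sum_a|\kappa_a|\cdot a+\pi^*D
\]
for some effective divisor $D$.

\begin{theorem}\label{thm:fibre}
Let $G$ be any finite subgroup of $\PGL_2(\CC)$. For each type $\bs$, the set
$\PP^\bs$ is a linear space of dimension $\ell(\bs)$, and the Wronski map
restricts to a finite flat surjection $X^\bs\to\PP^\bs$ of degree
\begin{equation}\label{eqn:hook}
  f^\bs:=\ell(\bs)!\,\prod_\sigma\,\prod_{i=1}^{s_\sigma}\,
  \prod_{j=1}^{t_\sigma}\frac{\dim\sigma}{i+j-1}\,.
\end{equation}
For every $G$-fixed $h$, the length of $X^G(h)$ is the sum of $f^\bs$ over the
types with $h\in\PP^\bs$. If $h$ is generic in any component of $(\PP^N)^G$,
then $X^G(h)$ is reduced.
\end{theorem}

The number $f^\bs$ counts coloured tableaux. These are the standard fillings of
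a disjoint union of $s_\sigma\times t_\sigma$ rectangles, where each box of the
rectangle indexed by $\sigma$ receives one of $\dim\sigma$ colours. For a cyclic
group there is only one colour, and we obtain the quotients of ribbon tableaux.

When $G$ permutes the roots of $h$ freely, at most one type contributes, and it
can be written down. Let $[k]$ be the character of $\TG$ on forms of degree
$k-1$, with $[0]:=0$ and $[-k]:=-[k]$.

\begin{corollary}\label{cor:free}
Let $h\in\PP^N$ be $G$-fixed, with no root at a special point. Then $X^G(h)$ is
non-empty if and only if the order of each element of $G$ divides $d$ or $n-d$.
This condition is automatic if $G$ is polyhedral. When it holds, $X^G(h)$ has
length $f^\bs$, where $\bs$ is the type with character $\frac12([n]+[2d-n])$.
\end{corollary}

\begin{example}
Let $G$ be icosahedral, $d=7$ and $n=67$, and let $h$ vanish on seven generic
orbits. The character in Corollary~\ref{cor:free} equals $[7]$, which is a sum
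of two irreducible characters of degrees $3$ and $4$. The complement $[67]-[7]$
is the regular character of $G$. Hence $X^\bs\cong\PP^3\times\PP^4$, and the
fibre has exactly $\binom73\,3^3\,4^4=241920$ fixed points.
\end{example}

Our second theorem allows arbitrary Schubert conditions. We write $S_\nu$ for a
Schur polynomial, and $(\Tl_{a,k})_k$ for the $e_a$-quotient of $\lambda_a$.

\begin{theorem}\label{thm:schubert}
Let $G$ be any finite subgroup of $\PGL_2(\CC)$, and let $\bl$ be any invariant
Schubert problem. At most one type is compatible with $\bl$. If there is none,
then $\Omega^G(\bl)$ is empty. If $\bs$ is compatible, then the length of
$\Omega^G(\bl)$ is the coefficient of
$\prod_\sigma S_{(t_\sigma^{s_\sigma})}(Y_\sigma)$ in the Schur expansion of
\begin{equation}\label{eqn:product}
  \prod_{a\in\CP^1/G}\ \prod_{k=0}^{e_a-1}S_{\Tl_{a,k}}(Y_{a,k})\,.
\end{equation}
\end{theorem}

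This coefficient is a sum of products of Littlewood--Richardson numbers, with no
signs. For example, let $G=C_r$, let $\lambda_0=\mu$ and
$\lambda_\infty=\rho^\vee$, where $\mu$ and $\rho$ have the same $r$-core, and
let the other orbits carry $\nu_1,\dots,\nu_m$. The length is then the Hall
inner product
\begin{equation}\label{eqn:cyclic}
  \Big\langle\,\prod_{k=0}^{r-1}S_{\widetilde\rho_k/\widetilde\mu_k}\,,\
  S_{\nu_1}\dotsm S_{\nu_m}\Big\rangle\,.
\end{equation}

It remains to decide when these lengths are numbers of distinct points. We may
vary $\bl$ by moving its free orbits while keeping their partitions. Call $\bl$
\defn{generically reduced} if $\Omega^G(\bl)$ is reduced for a generic position
of these orbits.

\begin{theorem}\label{thm:reduced}
An invariant Schubert problem $\bl$ is generically reduced in each of the
following cases.
\begin{enumerate}
\item[(i)] $G$ is arbitrary and $\sum_{a\in\Sigma}(d+\lambda_a^1)\leq n$, where
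$\Sigma\subset\CP^1$ is the set of points at which $\lambda_a$ is neither an
$e_a$-core nor a single box.
\item[(ii)] $G$ is arbitrary and $d=2$.
\item[(iii)] $G$ is cyclic, and each partition at a free point is a row or a
column.
\item[(iv)] $|G|\leq2$; or $G$ is $C_r$ or $D_r$ and
$\lambda_0=\lambda_\infty=\varnothing$.
\end{enumerate}
\end{theorem}

Case (iv) is an immediate consequence of Theorem~\ref{thm:MTV}. If the $\nu_i$
are rows, then (iii) and~\eqref{eqn:cyclic} show that the generic number of
$C_r$-fixed points is the number of semistandard $r$-ribbon tableaux of shape
$\rho/\mu$ and content $(|\nu_1|,\dots,|\nu_m|)$. Theorem~\ref{thm:purbhoo} is
the case of content $(1,\dots,1)$.

In view of Theorem~\ref{thm:MTV}, one might expect every invariant problem to be
generically reduced. This fails for every group of order at least three, so the
multiplicities in Theorem~\ref{thm:schubert} cannot be removed.

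\begin{theorem}\label{thm:sharp}
Fix $G$, and let $d$ and $n$ vary.
\begin{enumerate}
\item[(i)] All invariant problems with at most one box at each free point are
generically reduced if and only if $G$ is cyclic.
\item[(ii)] All invariant problems are generically reduced if and only if
$|G|\leq2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:sharp} classifies groups, and not individual problems. For
instance, we do not know whether every problem for a polyhedral group whose
support contains no special point is generically reduced.
\end{remark}

\subsection{Outline}

In Section~\ref{sec:components} we prove Theorem~\ref{thm:fibre} and
Corollary~\ref{cor:free}. For a single cyclic group, the description of the
fixed locus by products of Grassmannians, cores and quotients is due to Purbhoo
\cite[Section 4]{Pur}. We apply it to all the stabilizers $G_a$ at once, and
combine the results into a dimension formula (Lemma~\ref{lem:dimension}). In
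Section~\ref{sec:schubert} this formula shows that $\Omega^G(\bl)$ is a proper
intersection in $X^\bs$, and Theorem~\ref{thm:schubert} follows.
Theorem~\ref{thm:reduced} is proved in Section~\ref{sec:reduced}. In
Section~\ref{sec:double} we construct the non-reduced examples needed for
Theorem~\ref{thm:sharp}. They all come from one Diophantine problem about a pair
of cubics.


\section{$G$-fixed points of the Grassmannian}\label{sec:components}

\subsection{Components of $X^G$}

We will use the following fact repeatedly. If a finite group acts on a smooth
complex variety, then the fixed subscheme is smooth, and its tangent space at a
point is the invariant part of the ambient tangent space~\cite{Fog}.

Let $\calE$ and $\calE_\sigma$ be the tautological subbundles on $X$ and on
$\Gr(s_\sigma,M_\sigma)$.

\begin{lemma}\label{lem:components}
The connected components of $X^G$ are the varieties
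$X^\bs\cong\prod_\sigma\Gr(s_\sigma,M_\sigma)$. On $X^\bs$ we have
$\calE=\bigoplus_\sigma\sigma\otimes\calE_\sigma$, and $\dim X^\bs=\ell(\bs)$.
\end{lemma}

\begin{proof}
Over any base scheme, Schur's lemma writes a $\TG$-invariant subbundle of the
trivial bundle with fibre $V$ uniquely as
$\bigoplus\sigma\otimes\mathcal F_\sigma$. Here $\mathcal F_\sigma$ is a
subbundle of the trivial bundle with fibre $M_\sigma$, and its rank is locally
constant. So $X^G$ and the disjoint union of these products represent the same
functor.
\end{proof}

Given $a\in\CP^1$, we can choose a coordinate $z$ in which $a=0$ and
$G_a=C_{e_a}$. We call such a coordinate \defn{adapted} to $a$. The group
$\TG_a$ acts on $z^j\in V$ by $\omega_a^{2j-n+1}$, so its eigenspaces in $V$ are
\[
  V_{a,k}:=\operatorname{span}\{z^j\mid 0\leq j<n,\ j\equiv k \bmod e_a\},
  \qquad 0\leq k<e_a\,.
\]

\begin{lemma}\label{lem:core}
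If $x\in X^\bs$, then $\kappa_a(\bs)$ is the $e_a$-core of $\lambda(x,a)$ for
every $a$. The cores $\kappa_a(\bs)$ determine $\bs$.
\end{lemma}

\begin{proof}
We have $x=\bigoplus_k(x\cap V_{a,k})$. The $k$th summand has dimension
$\sum_\sigma c^\sigma_{a,k}s_\sigma$, and it accounts for the orders of
vanishing that are congruent to $k$. This gives the first statement. It also
shows that $\kappa_a$ determines the character of $x$ on $\TG_a$. The second
statement follows because every element of $\TG$ lies in some $\TG_a$.
\end{proof}

\subsection{The image of a component}

Each element of $G$ other than the identity lies in exactly two stabilizers. If
we sum the character of a $G$-module $T$ over the group, we therefore find
\begin{equation}\label{eqn:axes}
  |G|\dim T^G=\dim T+\frac12\sum_{a\text{ special}}
  \big(e_a\dim T^{G_a}-\dim T\big)\,.
\end{equation}
For the trivial module, this is the classical count used to classify the finite
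rotation groups.

\begin{lemma}\label{lem:dimension}
For every type $\bs$, we have $\ |G|\,\ell(\bs)+\sum_{a\in\CP^1}|\kappa_a|=N$.
\end{lemma}

\begin{proof}
First let $G=C_r$. Put $m_k=\dim V_{0,k}$ and $d_k=\dim(x\cap V_{0,k})$ for
$x\in X^\bs$. Taking the $d_k$ smallest exponents in $V_{0,k}$, for each $k$, we
obtain $J(\kappa_0)$. Taking the $d_k$ largest, we obtain
$n-1-J(\kappa_\infty)$. We pass from the smallest to the largest by adding
$r(m_k-d_k)$. Comparing the sums of the two sets gives
\[
  d(n-1)-2\binom d2-|\kappa_\infty|-|\kappa_0|
  =r\sum_kd_k(m_k-d_k)=r\,\ell(\bs)\,,
\]
which is the claim.

For general $G$, choose $x\in X^\bs$ and let $T=T_xX$. Then $\dim T=N$ and
$\dim T^G=\ell(\bs)$. For a special point $a$, let $a'$ be the other fixed point
of $G_a$. Then $G_{a'}=G_a$, and $a\mapsto a'$ permutes the special points. The
cyclic case, applied to the component of $X^{G_a}$ through $x$, gives
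\[
  e_a\dim T^{G_a}-N=-|\kappa_a|-|\kappa_{a'}|\,.
\]
Substituting into~\eqref{eqn:axes} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibre}]
By Lemma~\ref{lem:dimension}, the divisor $D$ in the definition of $\PP^\bs$ has
degree $\ell=\ell(\bs)$. Write $\pi=A/B$, where $A$ and $B$ are forms of degree
$|G|$. Then $\PP^\bs$ consists of the products of one fixed form with the forms
of degree $\ell$ in $A$ and $B$. It is thus a linear space of dimension $\ell$.

Let $x\in X^\bs$. By~\eqref{eqn:divisor}, \eqref{eqn:weight} and
Lemma~\ref{lem:core}, the divisor
$\operatorname{div}\Wr(x)-\sum|\kappa_a|\cdot a$ is effective and invariant, and
its multiplicity at each point $a$ is divisible by $e_a$. It is therefore a
pull-back under $\pi$, and $\Wr(x)\in\PP^\bs$. Now $X^\bs\to\PP^\bs$ is a finite
morphism between smooth irreducible varieties of the same dimension, so it is
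flat and surjective.

Put $H_\sigma=c_1(\calE_\sigma^*)$. The hyperplane class pulls back to
$c_1(\calE^*)=\sum(\dim\sigma)H_\sigma$, so the degree of the morphism is
\[
  \int_{X^\bs}\Big(\sum_\sigma(\dim\sigma)H_\sigma\Big)^{\ell}
  =\ell!\,\prod_\sigma
  \frac{(\dim\sigma)^{s_\sigma t_\sigma}}{(s_\sigma t_\sigma)!}
  \deg\Gr(s_\sigma,M_\sigma)\,.
\]
The hook-length formula for the degree of a Grassmannian turns this
into~\eqref{eqn:hook}. The statement about lengths follows from flatness.

Finally, let $h$ be generic in an irreducible component $P$ of $(\PP^N)^G$. Then
$h\in\PP^\bs$ only if $\PP^\bs=P$. For each such type, the fibre of $X^\bs\to P$
over $h$ is reduced by generic smoothness.
\end{proof}

\subsection{Wronskians without special roots}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
The roots of $h$ form free orbits, so $N=|G|\ell$ for an integer $\ell$. In a
polyhedral group every non-trivial element has prime order, apart from the
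elements of order $4$ in the octahedral group, and for that group $8$ divides
$d(n-d)$. This shows that the divisibility condition is automatic for polyhedral
groups.

Suppose $x\in X^G(h)$. Let $g\in\TG$ have eigenvalues $q^{\pm1}$, where $q^2$
has order $e>1$. At both fixed points of $g$, the orders of vanishing of $x$ are
$0,\dots,d-1$. Computing the trace of $g$ on $x$ at each of the two points gives
\begin{equation}\label{eqn:trace}
  q^{d-n}\,[d](g)=q^{n-d}\,[d](g)\,.
\end{equation}
Since $[k](g)=(q^k-q^{-k})/(q-q^{-1})$, this equation holds exactly when $e$
divides $d$ or $n-d$. The average of its two sides is
$\frac12([n]+[2d-n])(g)$, so the type of $x$ is as stated.

Conversely, assume the divisibility condition, and put
$\chi:=\frac12([n]+[2d-n])$. By~\eqref{eqn:trace}, $\chi$ restricts to
$\sum_{j=0}^{d-1}\omega_a^{2j-n+1}$ on each $\TG_a$. We claim that $\chi$ is the
character of a representation. Granting this, the same claim with $d$ replaced
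by $n-d$ applies to $[n]-\chi$. So $\chi$ defines a type $\bs$, all of whose
cores are empty. Then $h\in\PP^\bs$, and Theorem~\ref{thm:fibre} completes the
proof.

Let $\psi$ be the character of $\TG$ induced from the character by which
$\{\pm1\}$ acts on $V$. It has degree $|G|$ and vanishes off $\{\pm1\}$. The
product $[d][n-d]$ also vanishes off $\{\pm1\}$, and
$[n-d+1]=q^{n-d}+q^{-1}[n-d]$. Therefore
\[
  \chi=[d]\,[n-d+1]-\ell\,\psi\,,
\]
and $\chi$ is a virtual character. For an irreducible character $\sigma$ with
the same sign at $-1$, the multiplicity
\[
  s_\sigma=\frac1{|G|}\sum_{g\in G}\chi(g)\overline{\sigma(g)}
\]
is an integer, where each term is evaluated on either lift of $g$. It is enough
to show that $s_\sigma>-1$.

For a cyclic group, $s_\sigma\geq0$ because $\TG=\TG_a$ for some $a$. For a
dihedral group, the cyclic subgroup of index two contributes a non-negative
amount for the same reason. On its complement we have $|\chi|\leq1$ and
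$|\sigma|\leq1$, so $s_\sigma\geq-\frac12$.

For a polyhedral group, put $\Theta:=\sum_{g\neq1}|\chi(g)|^2$. The
Cauchy--Schwarz inequality gives
\[
  |G|\,s_\sigma\geq d-\sqrt{\Theta\,(|G|-1)}\,,
\]
which suffices when $\Theta<|G|$. We have $|\chi(g)|=|[d](g)|\leq1$ for all
$g\neq1$, except in two situations.
\begin{enumerate}
\item[(1)] $G$ is octahedral and $d\equiv2\pmod4$. The elements of orders $2$,
$3$ and $4$ contribute $0$, at most $8$, and $12$ to $\Theta$. Hence
$\Theta<24$.
\item[(2)] $G$ is icosahedral and $d\equiv\pm2\pmod5$. The elements of order $5$
contribute $36$. Those of order $2$ contribute $15$ if $d$ is odd, and $0$
otherwise. Those of order $3$ contribute $20$ if $3\nmid d$, and $0$ otherwise.
So either $\Theta\leq56$, or $\Theta=71$ and $d\geq7$. In the latter case we use
$7-\sqrt{71\cdot59}>-60$.\qedhere
\end{enumerate}
\end{proof}


\section{Fixed points of Schubert intersections}\label{sec:schubert}

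\subsection{Fixed points of a Schubert cell}

Fix a type $\bs$ and a point $a$. The component of $X^{G_a}$ that contains
$X^\bs$ is
\[
  X_a:=\prod_{k=0}^{e_a-1}\Gr(d_k,V_{a,k})\,,
\]
where $d_k$ is the length of $Y_{a,k}$. Order of vanishing at $a$ defines a
complete flag in each $V_{a,k}$. For $\lambda\in\Lambda$ with $e_a$-core
$\kappa_a$, let $\TO^\lambda(a)\subset X_a$ be the product of the Schubert
varieties given by these flags and the partitions $\Tl_k$. It has codimension
$\wt_{e_a}(\lambda)$ in $X_a$, and it is Cohen--Macaulay~\cite{Ram}. The classes
of these varieties form a basis of the cohomology of $X_a$. At a free point,
$X_a=X$ and $\TO^\lambda(a)=\Omega^\lambda(a)$.

\begin{lemma}\label{lem:cell}
We have $\TO^\lambda(a)\subseteq X_a\cap\Omega^\lambda(a)$. The two schemes
agree on the open set $U=\{x\in X:|\lambda(x,a)|\leq|\lambda|\}$.
\end{lemma}

\begin{proof}
For $x\in X_a$, the $e_a$-quotient of $\lambda(x,a)$ records the Schubert cells
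of the spaces $x\cap V_{a,k}$. As a set, $X_a\cap\Omega_\circ^\lambda(a)$ is
therefore the open cell of $\TO^\lambda(a)$, and this cell is
$\TO^\lambda(a)\cap U$ by~\eqref{eqn:weight}. As a scheme,
$X_a\cap\Omega_\circ^\lambda(a)$ is open in the $G_a$-fixed scheme of the smooth
variety $\Omega_\circ^\lambda(a)$, so it is reduced. Since
$\Omega^\lambda(a)\cap U=\Omega_\circ^\lambda(a)$, this proves the second
statement. The first follows by taking closures.
\end{proof}

The restriction to $U$ is needed. For $e_a=2$, the partitions $(2)\subset(3,1)$
have the same core, but their quotients are incomparable.

\subsection{The intersection number}

\begin{proof}[Proof of Theorem~\ref{thm:schubert}]
By Lemma~\ref{lem:core}, there is at most one compatible type, and the type of
any point of $\Omega^G(\bl)$ is compatible. Assume that $\bs$ is compatible, so
that $\Omega^G(\bl)=X^\bs\cap\Omega(\bl)$. Let $\mathcal R$ contain one point of
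each orbit that is special or lies in the support of $\bl$.

An element $g\in G$ acts trivially on $X^\bs$ and carries $\Omega^\lambda(a)$ to
$\Omega^\lambda(ga)$. These two varieties therefore cut out the same subscheme
of $X^\bs$, and only the conditions at the points of $\mathcal R$ matter. Every
point of $\Omega(\bl)$ has $\lambda(x,a)=\lambda_a$ for all $a$, so
Lemma~\ref{lem:cell} gives an equality of schemes
\begin{equation}\label{eqn:intersection}
  \Omega^G(\bl)=X^\bs\cap\bigcap_{a\in\mathcal R}\TO^{\lambda_a}(a)\,.
\end{equation}

The right side is the preimage of the Cohen--Macaulay variety
$\prod\TO^{\lambda_a}(a)$ under the diagonal map $X^\bs\to\prod X_a$. This map
is a closed embedding of smooth varieties, and hence a regular embedding.
By~\eqref{eqn:weight} and Lemma~\ref{lem:dimension}, the codimension of
$\prod\TO^{\lambda_a}(a)$ is
\begin{equation}\label{eqn:codim}
  \sum_{a\in\mathcal R}\frac{|\lambda_a|-|\kappa_a|}{e_a}
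  =\frac1{|G|}\Big(N-\sum_{a\in\CP^1}|\kappa_a|\Big)=\dim X^\bs\,.
\end{equation}
Since $\Omega^G(\bl)$ is finite, the intersection is proper. For a proper
intersection of a regularly embedded subvariety with a Cohen--Macaulay variety,
intersection multiplicities equal lengths \cite[Proposition 7.1]{Ful}. Hence
\begin{equation}\label{eqn:length}
  \operatorname{length}\Omega^G(\bl)
  =\int_{X^\bs}\ \prod_{a\in\mathcal R}\big[\TO^{\lambda_a}(a)\big]\,.
\end{equation}

The class of a Schubert variety in a Grassmannian is the corresponding Schur
polynomial in the Chern roots of the dual tautological bundle. By
Lemma~\ref{lem:components}, the tautological bundle of $\Gr(d_k,V_{a,k})$ pulls
back to $\bigoplus_\sigma\calE_\sigma^{\oplus c^\sigma_{a,k}}$ on $X^\bs$. If we
interpret $Y_\sigma$ as the Chern roots of $\calE_\sigma^*$, then the integrand
in~\eqref{eqn:length} is~\eqref{eqn:product}. Integration over $X^\bs$ extracts
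the coefficient of $\prod_\sigma S_{(t_\sigma^{s_\sigma})}(Y_\sigma)$.
\end{proof}

To deduce~\eqref{eqn:cyclic}, note that for $G=C_r$ the conditions at $0$ and
$\infty$ on the factor $\Gr(d_k,V_{0,k})$ are given by $\widetilde\mu_k$ and by
the complement of $\widetilde\rho_k$. Integrating a symmetric function against
these two classes pairs it with $S_{\widetilde\rho_k/\widetilde\mu_k}$. The
formula follows because evaluation on a union of lists of variables is adjoint
to multiplication.


\section{Generic reducedness}\label{sec:reduced}

The positions of the $m$ free orbits of $\bl$ vary in an open subset of
$(\CP^1)^m$. The schemes $\Omega^G(\bl)$ are the fibres of a finite morphism to
this open set. A fibre is non-reduced exactly when it meets the support of the
relative differentials, and the image of that support is closed. So in each case
of Theorem~\ref{thm:reduced}, it suffices to find one position for which
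$\Omega^G(\bl)$ is reduced. We may assume that there is a compatible type $\bs$.

\subsection{Circles and independent conditions}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}(iv)]
For $C_1$ and $C_2$, place the free orbits on the real line. In the remaining
case, place them on the unit circle, which contains all special points other
than $0$ and $\infty$. By Theorem~\ref{thm:MTV}, the finite scheme $\Omega(\bl)$
is reduced, and so are its closed subschemes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}(i)]
Fix the position of $\Sigma$, and put
$W:=\bigcap_{a\in\Sigma}\Omega_\circ^{\lambda_a}(a)$, with $W=X$ if $\Sigma$ is
empty. We first show that $W$ is smooth.

Let $Q_a$ be the quotient of $V$ by the forms that vanish to order at least
$d+\lambda_a^1$ at $a$. The ordered bases of the points of
$\Omega_\circ^{\lambda_a}(a)$ form a smooth locally closed subvariety of $V^d$.
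It is the preimage of a subvariety $Z_a\subset Q_a^d$, which is then smooth as
well. By the hypothesis and Hermite interpolation, the map
$V\to\bigoplus_{a\in\Sigma}Q_a$ is onto. Hence the preimage of $\prod Z_a$ in
$V^d$ is smooth. This preimage is the frame bundle over $W$, so $W$ is smooth.
Since $W$ is invariant, $W\cap X^\bs$ is also smooth.

Let $a_1,\dots,a_m$ represent the free orbits that carry a single box. The
Wronski map sends $W\cap X^\bs$ to the linear space $P\cong\PP^m$ of forms with
divisor
\[
  \sum_{a\in\Sigma\text{ or }a\text{ special}}|\lambda_a|\cdot a+\pi^*D\,,
  \qquad D\geq0,\quad\deg D=m\,.
\]
The $m$ linear equations $h(a_i)=0$ cut out one reduced point of $P$, and this
point is generic if the $a_i$ are. By generic smoothness, the fibre of
$W\cap X^\bs\to P$ over it is reduced and finite. The scheme $\Omega^G(\bl)$ is
a closed subscheme of this fibre.
\end{proof}

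\subsection{Moving a free orbit into a special point}

Let $p$ be a special point, and put $e=e_p$ and $\mu=\lambda_p$. Suppose that
one of the free orbits carries the partition $\nu\neq\varnothing$, and put
$b=\wt_e(\mu)+|\nu|$. Let $\mathcal M\subset\Lambda$ be the set of partitions of
$e$-weight $b$ with the same $e$-core as $\mu$. For $\mu'\in\mathcal M$, we
obtain an invariant Schubert problem $\bl[\mu']$ by deleting that free orbit and
replacing $\mu$ by $\mu'$ on the orbit of $p$. It is again compatible with
$\bs$.

\begin{lemma}\label{lem:pieri}
Suppose that $\nu$ is a row or a column, or that $d=2$. If $\bl[\mu']$ is
generically reduced for all $\mu'\in\mathcal M$, then so is $\bl$.
\end{lemma}

\begin{proof}
Use a coordinate adapted to $p$. For $t\in\CC^\times$, put
\[
  A_t:=\TO^\mu(0)\cap\Omega^\nu(t)\subset X_p\,.
\]
These schemes are translates of each other under scalings of $z$. The Wronskian
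of a point of $A_t$ is divisible by $z^{|\mu|}(z^e-t^e)^{|\nu|}$. By
Theorem~\ref{thm:fibre} for the group $C_e$, it follows that $A_t$ has
codimension at least $b$ in $X_p$. So $A_t$ is a proper intersection of
Cohen--Macaulay subvarieties of $X$. It has pure codimension $b$ in $X_p$, and
its class there is
\begin{equation}\label{eqn:pieri}
  [\TO^\mu(0)]\cdot[\Omega^\nu(t)]\big|_{X_p}
  =\sum_{\mu'\in\mathcal M}c_{\mu'}\,[\TO^{\mu'}(0)]
\end{equation}
for some integers $c_{\mu'}$.

Each $c_{\mu'}$ is $0$ or $1$. Indeed, a complete symmetric polynomial in a
union of $e$ lists is the sum of the products of complete symmetric polynomials
in the separate lists, over all ways of distributing the degree. Pieri's rule on
each factor of $X_p$ then proves the assertion for rows. The argument for
columns uses elementary symmetric polynomials in the same way. If $d=2$, then
$S_\nu$ is a complete symmetric polynomial times a power of the product of all
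the variables, and the latter factor only adds full columns.

Let $\mathcal A\subset X_p\times\CC$ be the closure of the family $(A_t)$, and
let $A_0$ be its fibre at $0$. The family $\mathcal A$ is flat, so $A_0$ also
has pure codimension $b$ and class~\eqref{eqn:pieri}. The Wronskian of each
point of $A_0$ is divisible by $z^{|\mu|+e|\nu|}$. Hence $A_0$ is supported on
$\bigcup_{\mu'\in\mathcal M}\TO^{\mu'}(0)$. The classes of these varieties are
independent, so $A_0$ contains $\TO^{\mu'}(0)$ whenever $c_{\mu'}=1$.

Put the other free orbits in generic position. Let $B\subset X^\bs$ be the
intersection~\eqref{eqn:intersection} with the conditions $\mu$ and $\nu$
omitted. By~\eqref{eqn:codim}, every component of $B$ has dimension at least
$b$. The schemes
\[
  B\cap\TO^{\mu'}(0)=\Omega^G(\bl[\mu'])
\]
are reduced by hypothesis. They are pairwise disjoint, because their points have
$\lambda(x,p)=\mu'$. By~\eqref{eqn:length} and~\eqref{eqn:pieri}, those with
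$c_{\mu'}=1$ have $L$ points in total, where $L$ is the length of
$\Omega^G(\bl)$.

These $L$ points lie in the fibre at $0$ of $\mathcal A\cap(B\times\CC)$, and
that fibre is finite. On the other hand, $X_p\times\CC$ is smooth, so every
component of this intersection has dimension at least one. Through each of the
$L$ points there is therefore a curve in the intersection on which $t$ is not
constant. For small $t\neq0$, it follows that $A_t\cap B$ has a point near each
of them. But $A_t\cap B$ is $\Omega^G(\bl)$, with $\nu$ placed on the orbit of
$t$. This scheme has length $L$ and at least $L$ points, so it is reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}(ii) and (iii)]
By (iv), we may assume that $G$ is non-trivial. By Lemma~\ref{lem:pieri} and
induction on the number of free orbits, we may assume that $\bl$ is supported on
special points. We show that the length is then at most one.

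If $G$ is cyclic, the length is~\eqref{eqn:cyclic} with $m=0$, which is $0$ or
$1$.

Now suppose that $G$ is not cyclic and $d=2$. Let $a_1,a_2,a_3$ represent the
special orbits, and let $x\in X^\bs$. For $T=\End(x)$,
equation~\eqref{eqn:axes} becomes
\[
  \sum_{j=1}^3\dim\End(x)^{G_{a_j}}=4+2\dim\End(x)^G\,.
\]
The $j$th term is $4$ if $\TG_{a_j}$ acts on $x$ by scalars. Otherwise it is
$2$, and the factor of~\eqref{eqn:product} at $a_j$ is a monomial. If $x$ is
irreducible, no term equals $4$, so~\eqref{eqn:product} is a monomial. If $x$ is
a sum of two distinct characters, one term equals $4$, so~\eqref{eqn:product} is
a monomial times a Schur polynomial in two variables. In both cases every
monomial has coefficient at most one. Finally, if $x$ is twice a character, the
length is the dimension of the invariants in a tensor product of three
irreducible $\SL_2$-modules. This is again at most one.
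\end{proof}


\section{Double points}\label{sec:double}

For each group of order at least three, we now construct an invariant problem
whose fixed scheme is a double point. Theorem~\ref{thm:schubert} will show that
the length is two, and a differential equation will show that there is only one
point. Throughout this section, $w$ is a coordinate on $\CP^1/G$ and
$\theta=w\frac d{dw}$.

\subsection{Two cubics}

\begin{lemma}\label{lem:cubics}
Given any three classes in $\QQ/\ZZ$, there are rational numbers
$\alpha_i<\beta_i$ in the $i$th class, for $i=1,2,3$, such that the cubics
$P(t)=\prod(t-\alpha_i)$ and $Q(t)=\prod(t-\beta_i)$ satisfy
\begin{equation}\label{eqn:cubics}
  P(t)-Q(t)=Kt^2\,.
\end{equation}
Here $k_i:=\beta_i-\alpha_i$ is a positive integer and $K:=k_1+k_2+k_3$.
\end{lemma}

\begin{proof}
Choose representatives $z_1<0<z_2<z_3$ of the classes, with common denominator
$D$, and put $E=2D^3$. The integers
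\[
  y_1=1+Ez_2(z_3-z_1),\qquad y_2=1+Ez_1(z_3-z_2),\qquad y_3=1
\]
are congruent to $1$ modulo $D$, and their signs are $+,-,+$. With indices taken
modulo $3$, they satisfy $y_{i+1}-y_{i+2}=Ez_i(z_{i+2}-z_{i+1})$. Define
\[
  \alpha_i=z_iy_iy_{i+2}\,,\qquad\beta_i=z_iy_iy_{i+1}\,.
\]
Both numbers lie in $z_i+\ZZ$, and
$\beta_i-\alpha_i=Ez_i^2y_i(z_{i+2}-z_{i+1})>0$. Clearly
$\prod\alpha_i=\prod\beta_i\neq0$. Also
\[
  \sum_i\Big(\frac1{\alpha_i}-\frac1{\beta_i}\Big)
  =\frac E{y_1y_2y_3}\sum_i(z_{i+2}-z_{i+1})=0\,.
\]
So $P$ and $Q$ have the same constant term and the same linear term.
\end{proof}

\subsection{Cyclic groups}

In the next proof we obtain the solutions by applying a polynomial in $\theta$
to hypergeometric functions. For second order equations this device is developed
in~\cite{ET}, where it is traced back to Klein.

\begin{proposition}\label{prop:cyclic}
Let $G=C_r$ with $r\geq3$. There is an invariant Schubert problem with $d=3$,
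supported on $0$, $\infty$ and one free orbit, whose fixed scheme is a single
point of multiplicity two for every position of that orbit.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:cubics} to the distinct classes $0$, $\frac1r$, $\frac2r$.
Choose a large integer $u$, and then a large $n$. Define $\mu,\rho\in\Lambda$ by
\[
  J(\mu)=\{r(u+\alpha_i)\}_{i=1,2,3}\,,\qquad
  J(\rho)=\{r(u+\beta_i)\}_{i=1,2,3}\,.
\]
Put $\mu$ at $0$, $\rho^\vee$ at $\infty$, and $\nu=(K-1,1,0)$ on the free
orbit. This is a Schubert problem, since $|\rho|-|\mu|=rK$. The quotient of
$\rho/\mu$ consists of three rows of lengths $k_1,k_2,k_3$.
By~\eqref{eqn:cyclic}, the length of the fixed scheme is the number of
semistandard tableaux of shape $(K-1,1)$ and content $(k_1,k_2,k_3)$. This
number is $2$.

After scaling $z$, we may assume that the free orbit contains $1$. Put $w=z^r$.
Let $x$ be a point of the fixed scheme, and put $x'=z^{-ru}x$. Its orders of
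vanishing at $z=1$ are $0$, $2$ and $K+1$. Define
\[
  I_i=\{\alpha_i,\alpha_i+1,\dots,\beta_i\},\qquad
  I=I_1\sqcup I_2\sqcup I_3,\qquad
  \Pi(t)=\prod_{s\in I}(t-s),\qquad
  g_i=\sum_{s\in I_i}\frac{w^s}{\Pi'(s)}\,,
\]
and let $g=g_1+g_2+g_3$. The elements of $x'$ are linear combinations of the
$K+3$ functions $w^s$ with $s\in I$. By Lagrange interpolation, $g$ vanishes to
order $K+2$ at $w=1$. By the Vandermonde determinant, the combinations that
vanish to order at least $K+1$ form a plane, so they are spanned by $g$ and
$\theta g$. Hence $x'$ contains $(\theta-\tau)g$ for some $\tau\in\CC$. As $x'$
is invariant, it contains the three components $(\theta-\tau)g_i$. These are
non-zero because $|I_i|\geq2$. Thus
\[
  x'=(\theta-\tau)H\,,\qquad H:=\operatorname{span}\{g_1,g_2,g_3\}\,.
\]

We have $\Pi(t+1)Q(t)=\Pi(t)P(t+1)$. Differentiating, we obtain
$\Pi'(s+1)Q(s)=\Pi'(s)P(s+1)$ whenever $s,s+1\in I$. Since
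$P(\alpha_i)=Q(\beta_i)=0$, it follows that $H$ is annihilated by
$P(\theta)-wQ(\theta)$. The exponents of this operator at $w=1$ are $0$, $1$ and
$K+2$, so these are the orders of vanishing of $H$. In particular, the
functionals $f\mapsto f(1)$ and $f\mapsto(\theta f)(1)$ are independent on $H$.
Evaluating the differential equation at $w=1$ and using~\eqref{eqn:cubics}, we
also find that $(\theta^2f)(1)=0$ for $f\in H$.

The orders of vanishing of $x'$ at $w=1$ include $0$ but not $1$. So there is a
$\tau'\in\CC$ such that $\big((\theta-\tau')(\theta-\tau)f\big)(1)=0$ for all
$f\in H$. This forces $\tau+\tau'=\tau\tau'=0$. Hence $\tau=0$, and $x$ is
unique.
\end{proof}

\begin{example}
There are much smaller solutions than those constructed in
Lemma~\ref{lem:cubics}. For instance,
\[
  (t+12)(t+10)(t-1)-(t-2)(t-4)(t-15)=42t^2\,.
\]
Dividing the roots by $14$ gives a solution with three distinct classes and
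$k_1=k_2=k_3=1$. The argument above then produces a double point for $C_{14}$ in
$\Gr(3,28)$, with $\mu=(11,1,0)$, $\rho=(25,15,14)$ and $\nu=(2,1,0)$.
\end{example}

\subsection{Non-cyclic groups}

Now let $G$ be non-cyclic. Choose $w$ so that the special orbits
$O_0,O_1,O_\infty$ lie over $0,1,\infty$. In this subsection, $e_j$ denotes the
order of the stabilizers on $O_j$, so that
\begin{equation}\label{eqn:RH}
  \frac1{e_0}+\frac1{e_1}+\frac1{e_\infty}=1+\frac2{|G|}\,.
\end{equation}
Let $\Phi_j$ be a form of degree $|G|/e_j$ with simple zeros on $O_j$. Apply
Lemma~\ref{lem:cubics} to the classes $\frac1{|G|}$,
$\frac1{|G|}-\frac1{e_\infty}$ and $0$. Put $\epsilon=1/e_0$ and
$\delta=k_1+k_2$, and define
\begin{gather*}
  \gamma_1=\beta_1-\alpha_3,\qquad\gamma_2=\alpha_1-\beta_3,\qquad
  \gamma_3=\beta_2-\alpha_3,\qquad\gamma_4=\alpha_2-\beta_3,\\
  \eta_1=1-\epsilon+\beta_1+\beta_2-\alpha_3-\beta_3,\qquad
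  \eta_2=\eta_1-\delta\,.
\end{gather*}
Let $\Gamma_i$ be the $i$th elementary symmetric function of
$\gamma_1,\dots,\gamma_4$. Then
\begin{equation}\label{eqn:fuchs}
  \eta_1+\eta_2=2-2\epsilon+\Gamma_1\,,
\end{equation}
and $\eta_1,\eta_2\in\frac1{e_1}+\ZZ$ by~\eqref{eqn:RH}.

\begin{lemma}\label{lem:discriminant}
The number $\Delta:=\frac14(\Gamma_1^2-\delta^2)-\Gamma_2$ satisfies
$\Delta^2=4\Gamma_4$.
\end{lemma}

\begin{proof}
We have
$\Gamma_1^2-4\Gamma_2=(\gamma_1+\gamma_3-\gamma_2-\gamma_4)^2
-4(\gamma_1\gamma_3+\gamma_2\gamma_4)$, and
$\gamma_1+\gamma_3-\gamma_2-\gamma_4=\delta+2k_3$. Hence
$\Delta=Kk_3-\gamma_1\gamma_3-\gamma_2\gamma_4$. Evaluating~\eqref{eqn:cubics}
at $\alpha_3$ and at $\beta_3$ gives
\[
  k_3\gamma_1\gamma_3=K\alpha_3^2\,,\qquad k_3\gamma_2\gamma_4=K\beta_3^2\,.
\]
Since $k_3=\beta_3-\alpha_3$, we obtain $\Delta=-2K\alpha_3\beta_3/k_3$. Its
square is $4\gamma_1\gamma_2\gamma_3\gamma_4$.
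\end{proof}

Let $u$ be a large integer, and take $d=4$ and $n=3u|G|+2$. Define
\begin{align*}
  J_0&=e_0\cdot\big(u+\{0,\,2,\,\epsilon,\,\epsilon+1\}\big),\\
  J_1&=e_1\cdot\big(u+\{0,\,1,\,\eta_1,\,\eta_2\}\big),\\
  J_\infty&=e_\infty\cdot\big(u+\tfrac1{|G|}
     -\{\gamma_1,\,\gamma_2,\,\gamma_3,\,\gamma_4\}\big).
\end{align*}
Each $J_j$ consists of four distinct integers in $[0,n-1]$. Modulo $e_j$, the
first two are congruent to $0$ and the last two are congruent to $1$. Define
$\bl$ by $J(\lambda_a)=J_j$ for $a\in O_j$, and $\lambda_a=\varnothing$ at free
points. By~\eqref{eqn:fuchs} and~\eqref{eqn:RH},
\[
  \sum_a|\lambda_a|=|G|\Big(12u+6+\frac4{|G|}-6\sum_j\frac1{e_j}\Big)
  =12u|G|-8=N\,.
\]
So $\bl$ is an invariant Schubert problem, supported on the special points.

\begin{lemma}\label{lem:lengthtwo}
The scheme $\Omega^G(\bl)$ has length two.
\end{lemma}

\begin{proof}
The ratio $\Phi_0^{e_0}/\Phi_\infty^{e_\infty}$ is a constant multiple of $w$.
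So $\TG$ acts by one and the same character on all forms $F$ of degree $3u$ in
$\Phi_0^{e_0}$ and $\Phi_\infty^{e_\infty}$. For $F\neq0$, the products of $F$
with the linear forms make up a two-dimensional subrepresentation of $V$. Its
isomorphism class $\sigma$ does not depend on $F$, and it is irreducible because
$G$ fixes no point of $\CP^1$. By varying $F$, we see that
$\dim M_\sigma\geq2$. For generic $F$, the orders of vanishing at each special
point $a$ are $0$ and $1$. Hence $c^\sigma_{a,0}=c^\sigma_{a,1}=1$.

It follows that the type $\sigma^{\oplus2}$ is compatible with $\bl$. The
product~\eqref{eqn:product} consists of six Schur polynomials in the two
variables $Y_\sigma$. Their total degree is $2t_\sigma$, by~\eqref{eqn:codim}. A
pair of orders $k+e_ji<k+e_ji'$ contributes the character of the irreducible
$\SL_2$-module of dimension $i'-i$. The length is therefore the dimension of the
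invariants in a tensor product of irreducible modules of dimensions
\[
  2,\quad1,\quad1,\quad\delta,\quad k_1+k_3,\quad k_2+k_3\,.
\]
The product of the first four is the sum of the modules of dimensions
$\delta-1$ and $\delta+1$. The product of the last two contains each of the
dimensions $|k_1-k_2|+1,\,|k_1-k_2|+3,\,\dots,\,\delta+2k_3-1$ once. As all the
$k_i$ are positive, this list includes both $\delta-1$ and $\delta+1$.
\end{proof}

\begin{lemma}\label{lem:onepoint}
The scheme $\Omega^G(\bl)$ has at most one point.
\end{lemma}

\begin{proof}
Let $x$ be a point. We attach to $x$ a differential operator that determines it,
and then show that this operator does not depend on $x$. For the standard facts
about regular singular points, see~\cite{Ince}.

The expression
$\Psi=(\Phi_0^{e_0}\Phi_1^{e_1}\Phi_\infty^{e_\infty})^u\,
\Phi_\infty^{e_\infty/|G|}$ is homogeneous of degree $n-1$. It changes only by
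constant factors under analytic continuation and under $\TG$. So the functions
$f/\Psi$, for $f\in x$, form a four-dimensional space of algebraic functions of
$w$, which is stable under analytic continuation. Its Wronskian has no zeros on
$\CC\setminus\{0,1\}$. Hence it is the solution space of a Fuchsian operator
\[
  L=\theta^4+r_3(w)\theta^3+r_2(w)\theta^2+r_1(w)\theta+r_0(w)\,.
\]
Here each $r_i$ is rational and is regular away from $w=1$, including at
$\infty$. Its pole at $w=1$ has order at most $4-i$.

By choosing bases of $x$ that consist of eigenvectors for the stabilizers, we
obtain the following solutions. Each is multiplied by a non-vanishing
holomorphic function of the local coordinate $w$, $w-1$ or $1/w$:
\[
  w^0,\ w^2,\ w^\epsilon,\ w^{\epsilon+1}\ \text{ at }0;\qquad
  (w-1)^s,\ s\in\{0,1,\eta_1,\eta_2\},\ \text{ at }1;\qquad
  w^{\gamma_i}\ \text{ at }\infty\,.
\]
Let $y_0$ and $y_1$ be the holomorphic solutions of orders $0$ and $1$ at $w=1$.
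The equation $Ly_i=0$ shows that $r_1\theta y_i+r_0y_i$ has a pole of order at
most two. The matrix with rows $(y_i,\theta y_i)$ is invertible at $w=1$, so
$r_0$ and $r_1$ also have poles of order at most two. We can therefore write
\[
  (1-w)^2L=P_0(\theta)+wP_1(\theta)+w^2P_2(\theta)\,.
\]
The exponents at $0$ and $\infty$ determine $P_0$ and $P_2$, and we have
\begin{align*}
  P_0(s)&=s(s-2)(s-\epsilon)(s-\epsilon-1)=s^4-A_1s^3+A_2s^2+\dotsb,\\
  P_1(s)&=-2s^4+B_1s^3+B_2s^2+\dotsb,\\
  P_2(s)&=\textstyle\prod_i(s-\gamma_i)=s^4-\Gamma_1s^3+\Gamma_2s^2+\dotsb,
\end{align*}
where $A_1=2\epsilon+3$ and $A_2=\epsilon^2+5\epsilon+2$.

Since $r_3$ has at most a simple pole, $B_1=A_1+\Gamma_1$. The indicial
polynomial at $w=1$ is then
\[
  s(s-1)\big((s-2)(s-3)+(A_1-\Gamma_1)(s-2)+A_2+B_2+\Gamma_2\big)\,.
\]
Its last factor must be $(s-\eta_1)(s-\eta_2)$. Setting $s=2$ and
using~\eqref{eqn:fuchs}, we get
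\begin{equation}\label{eqn:B2}
  A_2+B_2+\Gamma_2=\big(\tfrac12\Gamma_1-1-\epsilon\big)^2-\tfrac14\delta^2\,.
\end{equation}

Next we use the absence of logarithms at $0$. Substitute the solution
$w^\epsilon(1+\dotsb)$ into the equation. Since $P_0(\epsilon+1)=0$, the
coefficient of $w^{\epsilon+1}$ gives $P_1(\epsilon)=0$. So
$P_1(s)=(s-\epsilon)R(s)$, where
\[
  R(s)=-2s^3+(\Gamma_1+3)s^2+\big(B_2+\epsilon(\Gamma_1+3)\big)s+R(0)\,.
\]
The only coefficient of $L$ that is still unknown is $R(0)$.
From~\eqref{eqn:B2} we find
\[
  R(1)-R(0)=-2+(1+\epsilon)(\Gamma_1+3)+B_2=\Delta\,.
\]

Finally, substitute the solution $1+\xi w+\dotsb$. Since $P_0(2)=0$, the
coefficients of $w$ and $w^2$ give
\[
  P_0(1)\,\xi+P_1(0)=0\,,\qquad P_1(1)\,\xi+P_2(0)=0\,.
\]
Hence $P_1(0)P_1(1)=P_0(1)P_2(0)$. Here $P_0(1)=\epsilon(1-\epsilon)\neq0$, so
this says that $R(0)R(1)=-\Gamma_4$. By Lemma~\ref{lem:discriminant},
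\[
  \big(R(0)+R(1)\big)^2=\Delta^2-4\Gamma_4=0\,.
\]
Therefore $R(0)=-\Delta/2$. This determines $L$, and hence $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $G$ is cyclic, the problems in (i) are generically reduced by
Theorem~\ref{thm:reduced}(iii). If $G$ is not cyclic, then
Lemmas~\ref{lem:lengthtwo} and~\ref{lem:onepoint} provide a problem with no free
points in its support whose fixed scheme is a double point. This proves (i).

If $|G|\leq2$, every invariant problem is generically reduced by
Theorem~\ref{thm:reduced}(iv). If $|G|\geq3$, a counterexample is given by
Proposition~\ref{prop:cyclic} when $G$ is cyclic, and by (i) when it is not.
This proves (ii).
\end{proof}


\end{document}
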